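\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Gleason's theorem fails for infinite polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gleason proved in 1956 that a finite projective plane with a nontrivial elation for every flag is Desarguesian. We show that for infinite planes, quadrangles and hexagons the corresponding hypothesis does not imply the Moufang condition. In fact it implies no configuration theorem: for $n=3,4,6$, every generalized $n$-gon embeds in a flag-transitive generalized $n$-gon in which each root admits infinitely many root elations.
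\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A generalized polygon is called Moufang if each of its root groups is as large as the geometry permits. Tits and Weiss \cite{TW} classified these polygons, finite or not. It is a basic question how much of the Moufang condition is really needed, and the most economical substitute asks only that each root group be \emph{nontrivial}.

For finite geometries very little is needed. Gleason \cite{Gleason} showed that a finite projective plane is Desarguesian once every flag is the center and axis of a nontrivial elation. Wagner \cite{Wagner} reached the same conclusion from a single nontrivial perspectivity and a point-transitive group. A finite generalized quadrangle with a nontrivial symmetry about each point is symplectic or Hermitian; this is due to Ealy \cite{Ealy} for involutions and to Feng and Thas \cite{FT} in general. Walker \cite{W77,W82} obtained related characterizations of finite quadrangles and hexagons. These results all use counting to pass from nontrivial groups to transitive ones.

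In the infinite case several weakenings of the Moufang condition are known to suffice, such as the existence of a split BN-pair \cite{TVM} or, for quadrangles, the half Moufang condition \cite{Thalf}. They all retain some transitive group of a unipotent kind. In the opposite direction, Kegel and Schleiermacher \cite{KS} embedded arbitrary planes in highly homogeneous ones, and Tits \cite{Tfree} and Tent \cite{Tent} constructed non-Moufang polygons with a BN-pair. Free extensions can also carry groups of perspectivities with a prescribed center and axis \cite{Brown}. Producing elations at \emph{all} flags is a different matter, since commutators of elations are again elations and the resulting relations spread through the whole plane. So the question arises whether an infinite polygon with a nontrivial elation for every root has to be Moufang. We know of no earlier answer, even for planes. The answer is negative:\\

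\texttt{First Main Result.}\quad
Let $n\in\{3,4,6\}$. There is a countable generalized $n$-gon which is not Moufang, and in which every root admits infinitely many root elations. For $n=4$ and $n=6$ one can require in addition that every point and every line is the center of infinitely many central collineations.\\

One might hope to rescue the finite theorems by assuming the transitivity which counting would have provided, or to retain at least some closure condition. Neither is possible:\\

\texttt{Second Main Result.}\quad
Let $n\in\{3,4,6\}$. Every generalized $n$-gon is a subpolygon of a flag-transitive generalized $n$-gon in which every root admits infinitely many root elations. For $n=4$ and $n=6$ the same addition on central collineations can be made.\\

Our starting point is Soul\'e's fundamental domain \cite{Soule} for a Chevalley group over $k[t]$. The congruence subgroup of level $t$ acts on a Euclidean building, and the quotient is the cone over the classical polygon over $k$. We replace that polygon by an arbitrary one and keep the stabilizers. The outcome is a new Euclidean building, and its cusps form the required polygon. It has long been known that arbitrary polygons occur as residues of Euclidean buildings \cite{Ronan86,VM87}, and complexes of groups have been used to produce exotic buildings, for instance in \cite{Essert}. Recognizing cusps by horoballs that miss an orbit is an idea from the theory of arithmetic groups, cf.\ \cite{Hattori}. Here no global field is available, and the main point is to prove that the cusps are nevertheless closed under projections. Octagons are not covered by our method.

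\medskip
{\bf The present paper}.\quad
Section \ref{secnot} contains the definitions and the classical facts that we use. In Section \ref{secout} we state the theorem behind both main results and construct the building. Section \ref{seccusp} shows that its cusps form a generalized polygon, and Section \ref{secela} provides the elations. The Second Main Result is proved in Section \ref{secgen}, and Section \ref{secapp} draws the consequences for the finite theorems quoted above. An appendix supplies the free construction that we need.

\section{Description of the problem and notation}\label{secnot}

A \emph{generalized $n$-gon} is a bipartite graph of diameter $n$ and girth $2n$ in which all vertices have at least three neighbors. Its vertices are of type $1$ or $2$ (points or lines), its edges are the \emph{flags}, and \emph{collineations} are type-preserving automorphisms. Vertices at distance $n$ are \emph{opposite}. A \emph{subpolygon} is a subgraph which is itself a generalized $n$-gon.

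A \emph{root} is a path $(y_0,\ldots,y_n)$ of length $n$. A \emph{root elation} for it is a collineation fixing all neighbors of $y_1,\ldots,y_{n-1}$. For $n=3$ this is an elation whose center and axis are $y_1$ and $y_2$, in some order. The polygon is \emph{Moufang} if, for each root, the root elations are transitive on the neighbors of $y_n$ other than $y_{n-1}$. For even $n$, a \emph{central collineation} with center $y$ fixes all vertices at distance at most $n/2$ from $y$. For $n=4$ these are the \emph{symmetries} about $y$. We use two known facts.
\begin{itemize}
\item[(P1)] Subpolygons of Moufang polygons are Moufang \cite[Lemma 5.2.2]{VM}.
\item[(P2)] Countable non-Moufang generalized $n$-gons exist for all $n\ge3$, cf.\ \cite{Tfree,Tent}.
\end{itemize}

A \emph{strict fundamental domain} meets each orbit in exactly one point. A \emph{simple complex of groups} over a simplicial complex $Y$ consists of groups $G_\sigma$, one for each simplex, and compatible monomorphisms $G_\sigma\to G_\tau$ for $\tau\subset\sigma$. Its \emph{local development} at a vertex $x$ is the complex on which $G_x$ acts with the star of $x$ as strict fundamental domain and with the $G_\sigma$ as stabilizers.

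\begin{theorem}[{\cite[Theorem II.12.28]{BH}}]\label{thmBH}
Let $Y$ be a simply connected piecewise Euclidean simplicial $2$-complex with finitely many shapes, carrying a simple complex of groups. Suppose that for each vertex $x$, the link of $x$ in the local development has no circuit shorter than $2\pi$. Then the $G_\sigma$ embed in their direct limit $G$, and $G$ acts on a $\mathrm{CAT}(0)$ complex with strict fundamental domain $Y$ and stabilizers $G_\sigma$.
\end{theorem}

\begin{theorem}[Tits \cite{Tlocal}; see {\cite[Theorem 4.9]{Ronan}}]\label{thmTits}
Let $X$ be a simply connected pure $2$-complex whose vertices are typed by the nodes of an affine Coxeter diagram of rank $3$. If the link of each vertex is a generalized $m$-gon, where $m$ is the label joining the other two nodes, then $X$ is a Euclidean building of that type.
\end{theorem}

Euclidean buildings are taken with their complete apartment system, and we refer to \cite[Chapter 11]{AB} for their basic properties. In type $\widetilde{\mathsf A}_2$, $\widetilde{\mathsf C}_2$ or $\widetilde{\mathsf G}_2$, the building at infinity $X^\infty$ is a generalized $n$-gon with $n=3$, $4$ or $6$. Its edges have angular length $\pi/n$, and any two of its vertices lie in the boundary of an apartment of $X$.

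\subsection{The classical polygons and their congruence subgroups}

From now on $n\in\{3,4,6\}$, and $\Phi$ is the root system $\mathsf A_2$, $\mathsf B_2$ or $\mathsf G_2$ respectively. We view its elements as linear forms on a Euclidean plane $V$, with simple roots $\alpha_1,\alpha_2$. The sector $Q=\{\alpha_1\ge0,\ \alpha_2\ge0\}$ has angle $\pi/n$. It is bounded by the rays $R_i=Q\cap\ker\alpha_i$, with unit vectors $\omega_i$. Throughout, $\{i,j\}=\{1,2\}$.

Let $\bG$ be the simply connected Chevalley group of type $\Phi$, with root elements $x_\alpha(f)$ and Borel subgroup $B$. Let $P_i\supset B$ be the parabolic subgroup whose Levi factor has roots $\pm\alpha_i$. Fix a field $k$ and put
\[
K=k(t),\qquad I=tk[t],\qquad \Lambda=\ker\big(\bG(k[t])\to\bG(k)\big),
\]
where the map is reduction modulo $t$. The spherical building $\Delta$ of $\bG(K)$ is a Moufang $n$-gon. It has an edge $c=\{z_1,z_2\}$ with stabilizer $B(K)$, and $P_i(K)$ is the stabilizer of $z_i$. For a vertex $z$ of $\Delta$, let $M(z)$ be the intersection of $\Lambda$ with the unipotent radical of the stabilizer of $z$. Put
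\[
U=\Lambda\cap B(K)=\prod_{\alpha>0}x_\alpha(I),\qquad N_i=M(z_i)=\prod_{\alpha>0,\ \alpha\ne\alpha_i}x_\alpha(I).
\]
The group $N_i$ is normalized by $U$ and by $S_i=\la x_{\pm\alpha_i}(k)\ra\cong\SL_2(k)$. Let $T_i$ be any set of representatives for the left cosets of $S_i\cap B(k)$ in $S_i$. It has $|k|+1$ elements, and it also represents $P_i(k)/B(k)$.

Let $X_0$ be the Bruhat--Tits building of $\bG$ for the valuation $-\deg$ of $K$. We identify $V$ with its standard apartment, so that $x_\alpha(f)$ fixes the half-plane $\{\alpha\ge\deg f\}$. For $q\in Q$ put
\[
U_q=\la x_\alpha(f):\ \alpha>0,\ f\in I,\ \deg f\le\alpha(q)\ra .
\]
Then $U_0=1$, and $U_q\le U_{q+a}$ for all $a\in Q$. The group $U$ is the directed union of the $U_q$.

\begin{lemma}\label{lemSoule}
\begin{itemize}
\item[(a)] The set $\bG(k)Q$ is a strict fundamental domain for $\Lambda$ on $X_0$, and the stabilizer of $q\in Q$ is $U_q$. An interior point of $Q$ lies in no other $\bG(k)$-translate of $Q$.
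\item[(b)] Let $q\in R_i\setminus\{0\}$. The $\bG(k)$-translates of $Q$ containing $q$ are the $sQ$ with $s\in T_i$, and any two of them meet in $R_i$. The group $U_q$ lies in $N_i$ and is normalized by $S_i$.
\item[(c)] For $q$ as in {\rm (b)}, $U_q$ is transitive on the directions at $q$ opposite to $\omega_i$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Theorem 1 and \S1]{Soule}, see also \cite[\S2]{Margaux}, $Q$ is a strict fundamental domain for $\bG(k[t])$. Moreover, the stabilizer of $q\in Q$ is the semidirect product of
\[
\prod_{\alpha(q)>0}\{x_\alpha(f):f\in k[t],\ \deg f\le\alpha(q)\}
\]
and the Levi subgroup of $\bG(k)$ whose roots vanish at $q$. This stabilizer meets $\Lambda$ in $U_q$. Its reduction modulo $t$ is $\bG(k)$, $P_i(k)$ or $B(k)$, according as $q$ is $0$, lies on $R_i\setminus\{0\}$, or is interior, and this reduction again fixes $q$. Since $\bG(k[t])=\Lambda\rtimes\bG(k)$, we obtain (a) and (b).

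If $q$ is not a vertex, there is only one direction opposite to $\omega_i$. If $q$ is a vertex, its link is the spherical building of a split reductive group over $k$ with roots $\{\alpha:\alpha(q)\in\mathbb Z\}$. The root groups with $\alpha(\omega_i)>0$ are induced by the elements $x_\alpha(at^{\alpha(q)})\in U_q$, $a\in k$. They generate the unipotent radical of the stabilizer of the vertex $\omega_i$, which is transitive on the opposite vertices. This proves (c).
\end{proof}

\begin{lemma}\label{lemclass}
\begin{itemize}
\item[(a)] The group $\Lambda_i=\la sUs^{-1}:s\in T_i\ra$ is the free product of the groups $sUs^{-1}$ amalgamated over $N_i$.
\item[(b)] For each root $(u_0,\ldots,u_n)$ of $\Delta$, the group $M(u_1)\cap\cdots\cap M(u_{n-1})$ contains infinitely many conjugates of elements $x_\alpha(f)$.
\item[(c)] Let $n$ be even. For at least one $i$ there is $\beta\in\Phi$ with $x_\beta(I)\le M(z)$ for all vertices $z$ at distance less than $n/2$ from $z_i$. This holds for both $i$ if $(n,\operatorname{char}k)$ is $(4,2)$ or $(6,3)$.
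\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $U=N_i\rtimes x_{\alpha_i}(I)$, so $\Lambda_i=N_i\rtimes\la s\,x_{\alpha_i}(I)s^{-1}:s\in T_i\ra$. The second factor is the free product of the displayed subgroups, by Nagao's decomposition of $\SL_2(k[t])$ \cite[II.1.6]{Serre}.

(b) By strong transitivity there are $\gamma\in\bG(K)$ and $\alpha\in\Phi$ such that $\gamma x_\alpha(K)\gamma^{-1}$ lies in the unipotent radicals attached to $u_1,\ldots,u_{n-1}$. In a faithful representation of $\bG$, the entries of $\gamma x_\alpha(f)\gamma^{-1}-1$ are polynomials in $f$ over $K$ without constant term. Hence $\gamma x_\alpha(f)\gamma^{-1}\in\Lambda$ for all $f$ in a nonzero ideal of $k[t]$.

(c) Let $\beta$ be the highest root or, in the two special cases, either the highest root or the highest short root. Then $\beta$ is a positive multiple of $\la\omega_i,\cdot\,\ra$ for some $i$, and the two choices give different $i$. By the commutator relations, $P_i(K)$ normalizes $x_\beta(K)$. So we may move $z$ into the standard apartment. There it makes an acute angle with $\omega_i$, and $x_\beta(K)$ lies in its unipotent radical.
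\end{proof}

\section{Outline of the proof of the first main theorem}\label{secout}

Both main results rest on the following theorem.

\begin{theorem}\label{thmmain}
Let $n\in\{3,4,6\}$, let $k$ be a field, and let $\Pi$ be a generalized $n$-gon all of whose vertices have $|k|+1$ neighbors. Then $\Pi$ is a subpolygon of a generalized $n$-gon $\Gamma$ with a collineation group $G$ such that:
\begin{itemize}
\item[(a)] each vertex or edge of $\Gamma$ is $G$-equivalent to exactly one vertex or edge of $\Pi$;
\item[(b)] each root of $\Gamma$ admits infinitely many root elations in $G$;
\item[(c)] if $n$ is even, each vertex of one of the two types is the center of infinitely many central collineations in $G$, and this holds for both types if $(n,\operatorname{char}k)$ is $(4,2)$ or $(6,3)$.
\end{itemize}
If $\operatorname{char}k=p>0$, the collineations in {\rm (b)} and {\rm (c)} can be taken of order $p$. If $k$ is countable, then so is $\Gamma$.
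\end{theorem}

For each vertex $v$ of $\Pi$, of type $i$ say, choose a bijection $e\mapsto s_{v,e}$ from the edges at $v$ onto $T_i$. Let $G$ be the group generated by homomorphic images $\iota_e(U)$ of $U$, one for each edge $e$ of $\Pi$, subject only to the relations
\begin{equation}\label{eqrel}
\iota_e(s_{v,e}^{-1}\,a\,s_{v,e})=\iota_f(s_{v,f}^{-1}\,a\,s_{v,f})\qquad(a\in N_i;\ e,f\ni v;\ v\text{ of type }i).
\end{equation}
We write $\iota_v(a)$ for this common value.

Let $C$ be the cone over $\Pi$. It consists of a copy $Q_e$ of $Q$ for each edge $e$, where for each vertex $v$ of type $i$ the copies of $R_i$ in the $Q_e$ with $e\ni v$ are glued to a single ray $R_v$. Let $o$ be the apex, and let $R_v(r)$ be the point of $R_v$ at distance $r$ from $o$. The alcoves of $Q$ make $C$ a contractible simplicial complex with typed vertices. We use the coordinates of $Q$ in each $Q_e$.

\begin{proposition}\label{propX}
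The maps $\iota_e$ are injective. The group $G$ acts on a thick Euclidean building $X$ of the same type as $X_0$, with strict fundamental domain $C$, and the stabilizer of $q\in Q_e$ is $G_q=\iota_e(U_q)$. For $r>0$, the stabilizer of $R_v(r)$ is transitive on the directions at that point which are opposite to the forward direction of $R_v$.
\end{proposition}
\begin{proof}
The group $U_q$ is constant on open simplices, and it can only grow on passing to a face. Attach a copy of $U_q$ to each $q\in Q_e$. For $q\in R_v$, identify the copies belonging to the various $e\ni v$ by the rule \eqref{eqrel}, which is possible by Lemma \ref{lemSoule}(b). This is a simple complex of groups over $C$.

Along a segment with direction in $Q$ the groups only increase. So the maps from the $U_q$ to the direct limit are compatible with the inclusions $U_q\le U_{q+a}$, $a\in Q$. As $U$ is the directed union of the $U_q$, the direct limit is $G$.

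At $o$ all groups are trivial, and the link is $\Pi$ with edges of length $\pi/n$. Let $x\ne o$ be a vertex of $C$, and choose $v$ such that $x$ lies on $R_v$ or in the interior of some $Q_e$ with $e\ni v$. Map $Q_e$ to $s_{v,e}Q$ and $\iota_e(u)$ to $s_{v,e}us_{v,e}^{-1}$, for all $e\ni v$. This respects \eqref{eqrel}. By Lemma \ref{lemSoule}, it identifies the local development at $x$ equivariantly with the star of a vertex of $X_0$.

Thus every link is a thick generalized polygon of the correct type, and its shortest circuits have length $2\pi$. Now Theorems \ref{thmBH} and \ref{thmTits} give $X$. Each $\iota_e$ is injective on every $U_q$, hence on $U$. The last assertion is Lemma \ref{lemSoule}(c).
\end{proof}

Let $\pr:X\to C$ be the quotient map, and let $\hgt:X\to Q$ be $\pr$ followed by the map $C\to Q$ which is the identity on each $Q_e$. Both maps are $G$-invariant, $1$-Lipschitz, and isometric on simplices. Hence $C$ and each $Q_e$ are isometrically embedded in $X$, and $Q_e$ is a sector of $X$. So the endpoint $\xi_v$ of $R_v$ is a vertex of $X^\infty$, and $\xi_v,\xi_w$ are adjacent whenever $v,w$ are.

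We call the $G$-translates of the $\xi_v$ \emph{cusps}, and we define $\Gamma$ to be the subgraph of $X^\infty$ induced on the cusps. In Section \ref{seccusp} we prove that $\Gamma$ is a generalized $n$-gon satisfying (a). In Section \ref{secela} we obtain (b) and (c) by comparing paths of $\Gamma$ with paths of $\Delta$.

\section{Proof of the first main result: the polygon of cusps}\label{seccusp}

Fix a vertex $v$ of $\Pi$ of type $i$. Let $b_v(x)=\lim_{r\to\infty}\big(d(x,R_v(r))-r\big)$ be the Busemann function of $R_v$. Put
\[
G(v)=\la\iota_e(U):e\ni v\ra,\qquad C_v=\bigcup_{e\ni v}\{q\in Q_e:\alpha_j(q)>0\},\qquad O_v=G(v)C_v .
\]
Thus $C_v$ is the union of $R_v\setminus\{o\}$ and the interiors of the sectors bordering on $R_v$.

\begin{lemma}\label{lemO}
\begin{itemize}
\item[(a)] The Busemann function of any cusp is bounded below on the orbit $Go$.
\item[(b)] The group $\iota_e(U)$ fixes $\xi_w$ for both ends $w$ of $e$. Let $x=gq$ with $g\in G(v)$, $q\in Q_e$ and $e\ni v$. Then $b_v(x)=-\la q,\omega_i\ra$, and the ray from $x$ to $\xi_v$ is $r\mapsto g(q+r\omega_i)$.
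\item[(c)] The set $O_v$ is open, and it contains the open ball of radius $r\sin(\pi/n)$ about $R_v(r)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) It suffices to treat $\xi_v$. For $x\in Go$, applying $\pr$ gives $d(x,R_v(r))\ge r$. So $b_v(x)\ge0$.

(b) An element of $\iota_e(U_q)$ fixes the subsector $q+Q$ of $Q_e$ pointwise. It therefore fixes $\xi_w$ and preserves $b_w$ for both ends $w$ of $e$. Hence $G(v)$ fixes $\xi_v$ and preserves $b_v$. This reduces the claims to the case $g=1$, where they hold because $Q_e$ is a flat sector.

(c) For $q\in C_v$ we have $G_q\le G(v)$, and the open star of $q$ in $X$ lies in $G_qC_v$. So $O_v$ is open, and two $G$-translates of $O_v$ are equal or disjoint. These translates cover $\pr^{-1}(C_v)$. A path starting at $R_v(r)$ can therefore leave $O_v$ only when its projection leaves $C_v$, and at that moment its image under $\hgt$ lies on $R_j$. The distance from $r\omega_i$ to $R_j$ is $r\sin(\pi/n)$.
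\end{proof}

The next proposition is the heart of the construction.

\begin{proposition}\label{propkey}
Let $\eta$ be a cusp which is neither equal nor opposite to $\xi_v$ in $X^\infty$. Let $\zeta$ be the neighbor of $\xi_v$ on the shortest path from $\xi_v$ to $\eta$ in $X^\infty$. Then $\zeta=g\xi_w$ for some $g\in G(v)$ and some neighbor $w$ of $v$ in $\Pi$.
\end{proposition}
\begin{proof}
Take an apartment $A$ of $X$ with $\xi_v$ and $\eta$, and hence $\zeta$, in its boundary. Choose orthonormal coordinates $(r,y)$ on $A$ such that $b_v(r,y)=-r$ and such that $\eta$ lies on the side $y>0$. Then $\xi_v$ has direction $(1,0)$ and $\zeta$ has direction $(\cos\frac\pi n,\sin\frac\pi n)$. The direction of $\eta$ is $(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<\pi$, so its Busemann function tends to $-\infty$ along $(0,y)$ as $y\to\infty$. By Lemma \ref{lemO}(a) there is $y_0$ such that
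\begin{equation}\label{eqmiss}
(0,y)\notin Go\qquad\text{for all }y\ge y_0 .
\end{equation}

\emph{Step 1: if $y\ge y_0$ and $r\ge0$, then $(r,y)\notin G(v)R_v$.}
Suppose otherwise, and put $\ell(r)=(r,y)$. Since $G(v)R_v$ is a subcomplex, there is a least $r_0\ge0$ with $\ell(r_0)\in G(v)R_v$. By Lemma \ref{lemO}(b) there is $g\in G(v)$ with $\ell(r)=gR_v(r)$ for all $r\ge r_0$. By \eqref{eqmiss} we have $r_0>0$.

The backward direction of the geodesic $g^{-1}\ell$ at $R_v(r_0)$ is opposite to the forward direction of $R_v$. By Proposition \ref{propX}, some element of $G_{R_v(r_0)}\le G(v)$ carries it to the backward direction of $R_v$. So $\ell(r)\in G(v)R_v$ for $r$ slightly smaller than $r_0$, a contradiction.

\smallskip
\emph{Step 2: the shape of $\hgt$ on $A\cap O_v$.}
Let $\nu\in V$ be the unit vector orthogonal to $\omega_i$ such that $\omega_j=\cos\frac\pi n\,\omega_i+\sin\frac\pi n\,\nu$. For $r\ge0$ the distance from $(r,y)$ to $R_v(r)$ is at most the distance from $(0,y)$ to $o$, as the two rays are asymptotic. So by Lemma \ref{lemO}(c), each segment $\{r\}\times[y_0,y_1]$ lies in $O_v$ once $r$ is large. By Lemma \ref{lemO}(b),
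\begin{equation}\label{eqht}
\hgt(r,y)=r\omega_i+m(y)\nu\qquad\text{whenever }(r,y)\in O_v,
\end{equation}
where $m(y)$ does not depend on $r$. Since $\hgt$ is isometric on simplices, $m$ is continuous and piecewise linear with slopes $\pm1$. By Step 1, a point $(r,y)\in O_v$ with $y\ge y_0$ projects to the interior of a sector $Q_e$. In particular $m(y)>0$ for $y\ge y_0$.

\smallskip
\emph{Step 3: $m$ has slope $+1$ on all of $[y_0,\infty)$.}
We first record a uniqueness property.
\begin{itemize}
\item[$(*)$] Let $x=gq$ with $q$ in the interior of $Q_e$. If $x'$ lies in the open star of $x$ and $\hgt(x')=\hgt(x)+a$ with $a\in Q$, then $x'=g(q+a)$.
\end{itemize}
Indeed, $x'=gg'(q+a)$ for some $g'\in G_q$, and $G_q$ fixes $q+a$.

Suppose that the slope of $m$ changes from $-1$ to $+1$ at some $y_1>y_0$. Take $r$ with $x=(r,y_1)\in O_v$. For small $\varepsilon>0$ the two distinct points $(r+\varepsilon\cos\frac\pi n,\ y_1\pm\varepsilon\sin\frac\pi n)$ lie in $O_v$ and in the open star of $x$. By \eqref{eqht}, $\hgt$ maps both to $\hgt(x)+\varepsilon\omega_j$. This contradicts $(*)$. So if the slope is ever $-1$, it remains $-1$ from there on, which is impossible because $m$ is positive.

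\smallskip
\emph{Step 4: conclusion.}
Take $r$ with $(r,y_0)\in O_v$, and write $(r,y_0)=gq$ with $g\in G(v)$ and $q$ in the interior of $Q_e$, where $e=\{v,w\}$. Let
\[
\rho(\lambda)=(r+\lambda\cos\tfrac\pi n,\ y_0+\lambda\sin\tfrac\pi n),\qquad\lambda\ge0,
\]
be the ray from this point to $\zeta$. The set of $\lambda$ with $\rho(\lambda)=g(q+\lambda\omega_j)$ is closed and contains $0$. If it contains $\lambda$, then $\rho(\lambda)\in O_v$. For small $\varepsilon>0$, Step 3 and \eqref{eqht} then give $\hgt(\rho(\lambda+\varepsilon))=\hgt(\rho(\lambda))+\varepsilon\omega_j$, so the set contains $\lambda+\varepsilon$ by $(*)$. It is therefore all of $[0,\infty)$, and $\zeta=g\xi_w$.
\end{proof}

\begin{corollary}\label{corpoly}
The graph $\Gamma$ is a generalized $n$-gon on which $G$ acts faithfully. The map $v\mapsto\xi_v$ embeds $\Pi$ in $\Gamma$, and Theorem {\rm\ref{thmmain}(a)} holds. The neighbors of $\xi_v$ in $\Gamma$ are the $g\xi_w$ with $g\in G(v)$ and $w$ adjacent to $v$, and $\iota_v(N_i)$ fixes all of them.
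\end{corollary}
\begin{proof}
If $g\xi_v=\xi_w$, then applying $\pr$ shows that $R_v$ and $R_w$ are asymptotic in $C$, so $v=w$. The description of the neighbors is Proposition \ref{propkey} with $\eta$ adjacent to $\xi_v$. Together these give the embedding and (a). The group $\iota_v(N_i)$ is a normal subgroup of $\iota_e(U)$ for each $e\ni v$. So it fixes each $\xi_w$ and is normal in $G(v)$, and hence it fixes all neighbors of $\xi_v$.

By Proposition \ref{propkey} and induction, the shortest path in $X^\infty$ between two non-opposite cusps lies in $\Gamma$. If two cusps are opposite, a neighbor in $\Gamma$ of the first is at distance $n-1$ from the second. So $\Gamma$ has diameter at most $n$. It lies in $X^\infty$ and contains $\Pi$, so it has girth $2n$ and diameter $n$. By (a) every vertex has at least three neighbors.

Finally, let $g\in G$ act trivially on $\Gamma$. The cone over a $2n$-cycle of $\Pi$ is a flat $A\subset C$, and $g$ fixes its boundary. A flat in $X$ is determined by its boundary, so $gA=A$. Then $go\in C$, whence $go=o$ and $g\in G_o=1$.
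\end{proof}

\section{Proof of the first main result: elations}\label{secela}

We now identify $v$ with $\xi_v$. A \emph{chart} is a triple $(\gamma,g,e)$, where $\gamma\in\bG(k[t])$, $g\in G$ and $e$ is an edge of $\Pi$. We say that it \emph{matches} the edge $\gamma c$ of $\Delta$ with the edge $ge$ of $\Gamma$, and the ends of these edges according to type. It comes with the monomorphism
\[
\theta:\gamma U\gamma^{-1}\to G,\qquad \gamma u\gamma^{-1}\mapsto g\,\iota_e(u)\,g^{-1},
\]
whose image fixes $ge$. If $z=\gamma z_i$ is matched with $y=gv$, then $M(z)=\gamma N_i\gamma^{-1}$, and $\theta(M(z))=g\,\iota_v(N_i)g^{-1}$ fixes all neighbors of $y$ by Corollary \ref{corpoly}.

\begin{lemma}\label{lemchart}
Let the chart $(\gamma,g,e)$ match $z$ with $y$, and let $E$ be an edge of $\Gamma$ at $y$. Then there is a chart $(\gamma',g',e')$ with $g'e'=E$ which also matches $z$ with $y$, and whose monomorphism $\theta'$ agrees with $\theta$ on $M(z)$. If $E\ne ge$, then $\gamma'c\ne\gamma c$.
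\end{lemma}
\begin{proof}
Write $z=\gamma z_i$ and $y=gv$. By Lemma \ref{lemclass}(a) and \eqref{eqrel}, there is an epimorphism $\varphi:\Lambda_i\to G(v)$ with
\[
\varphi(s_{v,f}\,u\,s_{v,f}^{-1})=\iota_f(u)\qquad(u\in U,\ f\ni v).
\]
By Corollary \ref{corpoly} we have $E=g\varphi(\lambda)e'$ for some $\lambda\in\Lambda_i$ and some $e'\ni v$. Put
\[
s=s_{v,e},\qquad s'=s_{v,e'},\qquad \gamma'=\gamma s^{-1}\lambda s',\qquad g'=g\varphi(\lambda).
\]
Since $s,\lambda,s'\in P_i(K)$, the new chart matches $z$ with $y$. An element of $M(z)$ has the form $x=\gamma s^{-1}as\gamma^{-1}$ with $a\in N_i$, and $\theta(x)=g\varphi(a)g^{-1}$. Also $x=\gamma's'^{-1}(\lambda^{-1}a\lambda)s'\gamma'^{-1}$, so that
\[
\theta'(x)=g'\varphi(\lambda^{-1}a\lambda)g'^{-1}=g\varphi(a)g^{-1}=\theta(x).
\]

Suppose that $\gamma'c=\gamma c$, that is, $s^{-1}\lambda s'\in B(K)$. Reduction modulo $t$ gives $s^{-1}s'\in B(k)$, so $s=s'$ and $e=e'$. Then $s^{-1}\lambda s\in\Lambda\cap B(K)=U$. Hence $\varphi(\lambda)\in\iota_e(U)$ fixes $e$, and $E=ge$.
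\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Part (a) is contained in Corollary \ref{corpoly}.

(b) Let $(y_0,\ldots,y_n)$ be a root of $\Gamma$. Take a chart for the edge $y_0y_1$, and apply Lemma \ref{lemchart} successively at $y_1,\ldots,y_{n-1}$. We obtain a walk $(u_0,\ldots,u_n)$ in $\Delta$ without backtracking, which is therefore a root. We also obtain charts matching $u_{l-1}u_l$ with $y_{l-1}y_l$, whose monomorphisms satisfy $\theta_l=\theta_{l+1}$ on $M(u_l)$ for $1\le l\le n-1$.

For $x\in M(u_1)\cap\cdots\cap M(u_{n-1})$ we thus have $\theta_1(x)=\cdots=\theta_n(x)$, and this element fixes all neighbors of $y_1,\ldots,y_{n-1}$. Now $\theta_1$ is injective and $G$ is faithful on $\Gamma$, so Lemma \ref{lemclass}(b) gives infinitely many root elations.

(c) Let $i$ and $\beta$ be as in Lemma \ref{lemclass}(c). Let $v$ be a vertex of $\Pi$ of type $i$, let $e\ni v$, and let $x\in x_\beta(I)$. Consider a path $(v=y_0,\ldots,y_l)$ in $\Gamma$ with $1\le l\le n/2$. Starting from the chart $(1,1,e)$, apply Lemma \ref{lemchart} at $y_0,\ldots,y_{l-1}$. These vertices are matched with vertices $z$ at distance less than $n/2$ from $z_i$, and $x\in M(z)$ for each of them. So the last chart still maps $x$ to $\iota_e(x)$, and $\iota_e(x)$ fixes $y_l$. Hence $\iota_e(x_\beta(I))$ is an infinite group of central collineations with center $v$. By (a), conjugation gives such a group at every vertex of type $i$.

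The nontrivial collineations found here are images of conjugates of elements $x_\alpha(f)$, so they have order $p$ if $\operatorname{char}k=p>0$. If $k$ is countable, then so are $\Pi$, $G$ and $\Gamma$.
\end{proof}

To deduce the First Main Result, take a countable non-Moufang $n$-gon by (P2). By Lemma \ref{lemfree} it is a subpolygon of an $n$-gon $\Pi$ whose valencies are all countably infinite. Apply Theorem \ref{thmmain} with a countably infinite field $k$, of characteristic $2$ if $n=4$ and of characteristic $3$ if $n=6$. By (P1), $\Gamma$ is not Moufang. \hfill$\blacksquare$

\section{The general embedding problem}\label{secgen}

The Second Main Result is contained in the following statement.

\begin{theorem}\label{thmgen}
Let $n\in\{3,4,6\}$, let $p$ be a prime or $0$, and let $\Pi_0$ be any generalized $n$-gon. Then there are a field $k$ of characteristic $p$ and a generalized $n$-gon $\Pi\supseteq\Pi_0$ for which the polygon $\Gamma$ of Theorem {\rm\ref{thmmain}} can be chosen flag-transitive.
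\end{theorem}

We shall choose $\Pi$ with a flag-regular group and make the whole construction equivariant. For this, the vertex stabilizers have to be realized inside $\SL_2(k)$.

\begin{lemma}\label{lemfield}
Let $\kappa$ be an uncountable cardinal. There are a field $k$ of characteristic $p$ and cardinality $\kappa$, and a free group $F\le\SL_2(k)$ of rank $\kappa$, such that $F$ acts regularly on $\bP^1(k)$.
\end{lemma}
\begin{proof}
Call $(k,F)$ \emph{good} if $F\le\SL_2(k)$ is free and no nontrivial element of $F$ has an eigenvalue in $k$. Then $F$ acts freely on $\bP^1(k)$. Let $\infty$ be the point fixed by the upper triangular matrices.

Suppose that $(k,F)$ is good and that $b\in\bP^1(k)\setminus F\infty$. Choose $h\in\SL_2(k)$ with $h\infty=b$. Let $\tau$ be an indeterminate, and put $u=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ and $g=hu$. Then $g\infty=b$. We claim that $\la F,g\ra=F*\la g\ra$ and that $(k(\tau),\la F,g\ra)$ is good.

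Nontrivial elements of $F$ have no eigenvalue in $k(\tau)$, since $k$ is algebraically closed in $k(\tau)$. An element of the abstract free product which is not conjugate into $F$ is conjugate to a cyclically reduced word $g^{\epsilon_1}a_1\cdots g^{\epsilon_m}a_m$ with $m\ge1$, $\epsilon_l=\pm1$ and $a_l\in F$. The trace of this word equals that of $u^{\epsilon_1}c_1\cdots u^{\epsilon_m}c_m$, where, with indices modulo $m$,
\[
c_l=a_lh,\quad a_l,\quad h^{-1}a_lh,\quad h^{-1}a_l\qquad\text{for}\quad(\epsilon_l,\epsilon_{l+1})=(+,+),\ (+,-),\ (-,+),\ (-,-).
\]
In the two middle cases $a_l\ne1$. Since $F$ acts freely and $b\notin F\infty$, no $c_l$ fixes $\infty$, so each $c_l$ has a nonzero lower left entry. The coefficient of $\tau^m$ in the trace is the product of these entries, up to sign. Hence the trace is a nonconstant polynomial, and the matrix is nontrivial. If it had an eigenvalue in $k(\tau)$, that eigenvalue and its inverse would be integral over $k[\tau]$, hence constant, and so would the trace. This proves the claim.

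Start with a field of characteristic $p$ and cardinality $\kappa$, and with $F=1$. Apply the above step transfinitely, taking unions at limit stages, until all points over the initial field lie in $F\infty$. Then repeat the process countably many times. Each step adds one element to a free basis, so the final pair is good, and $F$ is regular on $\bP^1(k)$. As $|F|=|k|=\kappa$ is uncountable, $F$ has rank $\kappa$.
\end{proof}

\begin{lemma}\label{lemequi}
Let $h$ be a collineation of $\Pi$ such that $s_{hv,hf}^{-1}s_{hv,he}=s_{v,f}^{-1}s_{v,e}$ for all vertices $v$ and all edges $e,f\ni v$. Then $h$ extends to a collineation of $\Gamma$.
\end{lemma}
\begin{proof}
The relations \eqref{eqrel} can be written as $\iota_e(a)=\iota_f(\sigma a\sigma^{-1})$ with $a\in N_i$ and $\sigma=s_{v,f}^{-1}s_{v,e}$. So $\iota_e(u)\mapsto\iota_{he}(u)$ defines an automorphism $h_*$ of $G$. The collineation $h$ acts on $C$, and $h_*(G_q)=G_{hq}$ for all $q\in C$. Hence $gq\mapsto h_*(g)\,hq$ is a well-defined isometry of $X$. It maps $g\xi_v$ to $h_*(g)\xi_{hv}$.
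\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}]
Take an uncountable cardinal $\kappa\ge|\Pi_0|$, and let $(k,F)$ be as in Lemma \ref{lemfield}. By Lemma \ref{lemfree}, $\Pi_0$ is a subpolygon of an $n$-gon $\Pi$ of valency $\kappa$ with a free group $H$ of collineations acting regularly on edges.

Fix an edge $e_0=\{v_1,v_2\}$, with $v_i$ of type $i$. The stabilizer $H_i$ of $v_i$ is regular on the edges at $v_i$. It is free by the Nielsen--Schreier theorem and has cardinality $\kappa$, so it is isomorphic to $F$. Thus there is a monomorphism $\psi_i:H_i\to S_i$ whose image is regular on $S_i/(S_i\cap B(k))$. We take $T_i=\psi_i(H_i)$.

Write each edge as $e=h_ee_0$ with $h_e\in H$. For each vertex $v$ of type $i$ choose $h_v\in H$ with $h_vv_i=v$, and set $s_{v,e}=\psi_i(h_v^{-1}h_e)$ for $e\ni v$. This is a bijection onto $T_i$, and
\[
s_{v,f}^{-1}s_{v,e}=\psi_i(h_f^{-1}h_e).
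\]
Since $h_{he}=hh_e$, every $h\in H$ satisfies the hypothesis of Lemma \ref{lemequi}. By Theorem \ref{thmmain}(a), the group generated by $G$ and the extensions of the elements of $H$ is transitive on the flags of $\Gamma$.
\end{proof}

\section{Applications to the classical characterization theorems}\label{secapp}

Take $\Pi_0$ in Theorem \ref{thmgen} to be non-Moufang. By (P1), so is $\Gamma$. We conclude that finiteness cannot be dropped from the theorems of Gleason \cite{Gleason}, Wagner \cite{Wagner}, Ealy \cite{Ealy} and Feng--Thas \cite{FT}, even if their conclusions are weakened to ``Moufang''.

\begin{corollary}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] There is a flag-transitive non-Moufang projective plane in which every flag is the center and axis of infinitely many elations of order $p$.
\item[(b)] There are flag-transitive non-Moufang generalized quadrangles and hexagons in which every point is the center of infinitely many central collineations of order $p$. For quadrangles with $p=2$, and for hexagons with $p=3$, the same can be required of every line.
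\end{itemize}
\end{corollary}

The polygon $\Pi$ of Theorem \ref{thmmain} may also be finite. For instance, the Hall plane of order $9$ and $k=\mathbb F_9$ give a countable non-Moufang plane with elations of order $3$ at every flag.

A subpolygon is an induced subgraph, so it inherits every universal statement about points, lines and incidence. Configuration theorems are statements of this kind.

\begin{corollary}
Let $n\in\{3,4,6\}$. A universal first-order statement about points, lines and incidence which holds in all flag-transitive generalized $n$-gons with a nontrivial elation for every root holds in all generalized $n$-gons.
\end{corollary}

\begin{remark}{\rm
The construction needs a simplicial Euclidean building, which confines it to $n=3,4,6$. We do not know whether an infinite octagon with a nontrivial elation for every root must be Moufang, nor whether $n$-gons with this property exist for $n\notin\{3,4,6,8\}$.}
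\end{remark}

\section{Appendix: free extensions of polygons}

The following lemma combines the free completion of Hall and Tits (see \cite[1.3.13]{VM}) with a standard amalgamation, in the spirit of \cite{KS,Tfree}. We include a proof because we need control of the group.

\begin{lemma}\label{lemfree}
Let $\Pi_0$ be a generalized $n$-gon, $n\ge3$, and let $\kappa\ge|\Pi_0|$ be an infinite cardinal. Then $\Pi_0$ is a subpolygon of a generalized $n$-gon $\Pi$, all of whose vertices have $\kappa$ neighbors, on whose edges a free group of collineations acts regularly.
\end{lemma}
\begin{proof}
Call $(\Sigma,H)$ \emph{admissible} if $\Sigma$ is a connected bipartite graph of girth $2n$ and cardinality $\kappa$, and $H$ is a free group acting on $\Sigma$, preserving types, such that a nontrivial element fixes at most one vertex. Then $H$ acts freely on edges. We start with $H=1$ and with $\Pi_0$, to which $\kappa$ pendant edges are attached at one point and at one line. Fix an edge $e_0$. We describe two ways of enlarging an admissible pair.

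\smallskip
\emph{Completion.} Join each pair of vertices at distance $n+1$ by a new path of length $n-1$. A cycle through exactly one new path has length at least $(n-1)+(n+1)$. A cycle through exactly two has even length greater than $2(n-1)$. A cycle through three or more has length at least $3(n-1)\ge2n$. So the girth is still $2n$. The action of $H$ extends. An element fixing a new vertex preserves a pair of old vertices, so its square is trivial, and it is itself trivial because $H$ is torsion-free.

\smallskip
\emph{Fusion.} Let $e$ be an edge outside $He_0$, and put $H'=H*\la\tau\ra$. Take copies $g\Sigma$ of $\Sigma$ indexed by the cosets $gH\in H'/H$. For each $g\in H'$, glue the edge $g\tau e_0$ of $g\tau\Sigma$ to the edge $ge$ of $g\Sigma$, respecting types. The group $H'$ acts on the resulting graph $\Sigma'$, and $e=\tau e_0$. The copies are arranged along the Bass--Serre tree $\mathcal T$ of $H'$, whose edge stabilizers are trivial. Since $H$ is free on edges and $He\ne He_0$, each edge of a copy is used in at most one gluing.

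Each edge of $\mathcal T$ splits $\Sigma'$ into two subgraphs meeting in a single edge. A cycle lying in neither of them has that edge as a chord. So a shortest cycle lies in one copy, and the girth is $2n$.

The copies containing a vertex $x$ form a subtree $\mathcal T_x$. Suppose that $g\in H'$ fixes two vertices $x\ne y$. If $\mathcal T_x$ and $\mathcal T_y$ are disjoint, then $g$ fixes the bridge between them, so $g=1$. Otherwise their intersection is a single vertex or a single edge of $\mathcal T$. Then $g$ stabilizes a copy containing $x$ and $y$, and again $g=1$. So $(\Sigma',H')$ is admissible.

\smallskip
In both steps a free basis of the group is kept or extended, so unions of chains of such steps are admissible as long as the cardinality stays $\kappa$. Apply fusion transfinitely until all edges of the initial graph lie in one orbit, then apply completion, and repeat this countably many times. Let $(\Pi,H)$ be the union. It has no two vertices at distance $n+1$, so it has diameter $n$ and girth $2n$. The group $H$ is regular on its edges. Some point and some line have valency $\kappa$, and hence all vertices do.
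\end{proof}

\end{document}
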